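# The optimal constant in the explicit Weyl bound for ζ(1/2+it)

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let
$$C_*=\sup_{t\ge3}\frac{|\zeta(1/2+it)|}{t^{1/6}\log t}.$$
Hiary, Patel and Yang [HPY] proved $C_*\le0.618$. They also proved $|\zeta(1/2+it)|\le(0.479\log t+3.854)t^{1/6}$ for $t\ge10^{12}$. The best previous bound for $C_*$ is due to Revers [R], who proved $C_*\le0.611$ and obtained the constant $0.566$ for $t\ge8.97\cdot10^{17}$.

Hiary [H] observed numerically that $C_*>0.507$, and that no proof using the Riemann–Siegel–Lehman bound can go below $0.541$. Revers reports the value $0.5075$ for the ratio, with peaks near $t=45.62$, $63.06$ and $108.99$.

We show that the first of these peaks is the global maximum.

**Theorem 1.** For all $t\ge3$,
$$|\zeta(1/2+it)|\le0.508\,t^{1/6}\log t.$$
Outside the interval $45\le t\le46.2$ the constant may be replaced by $0.5068$, and inside it may not. Hence $C_*$ is attained in that interval, and $0.5068<C_*\le0.508$.

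**Theorem 2.** For all $t\ge3$,
$$|\zeta(1/2+it)|\le(0.31\log t+2.5)\,t^{1/6}.$$

Theorem 2 is also sharper than Patel and Yang's sub-Weyl bound $66.7\,t^{27/164}$ [PY] for $t\le e^{150}$.

There are three ingredients. For large $t$ we difference the whole Riemann–Siegel sum at once, as in Gallagher's lemma [Gal], and replace the Kusmin–Landau lemma by an estimate with the exact stationary-phase constant. For moderate $t$, multiplicative relations among small integers prevent the terms from all aligning. For small $t$ we use a Riemann–Siegel formula valid down to $t=4$. The numerical work consists of evaluations of elementary functions, which can be checked on a calculator.

**Notation.** We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance to the nearest integer, and $O^*(B)$ for a quantity of modulus at most $B$. Hardy's function is $Z(t)=e^{i\theta(t)}\zeta(1/2+it)$. Put
$$a=\sqrt{t/2\pi},\quad N=\lfloor a\rfloor,\quad p=a-N,\quad z=1-2p,\quad L=\log t,$$
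$$T(a)=0.5068\,t^{1/6}L=0.6884407\ldots a^{1/3}L.$$
By continuity, we may assume that $a$ is transcendental when proving upper bounds.

Define $c_M$ by $2\sum_{n\le M}n^{-1/2}=4\sqrt{M+1/2}-c_M$. By convexity $c_M$ increases with $M$. Also $c_2>2.910$ and $c_4>2.916$.

## 2. A Riemann–Siegel formula for t ≥ 4

The first two Riemann–Siegel coefficients are the entire functions
$$\Psi(z)=\frac{\cos\pi(z^2/2+3/8)}{\cos\pi z},\qquad C_1(z)=\frac{\Psi'''(z)}{12\pi^2}.$$
Their Taylor series are tabulated in [E, §7.6] and [Ga]:
$$\begin{aligned}\Psi&=0.382683+0.437240z^2+0.132377z^4-0.013605z^6-0.013568z^8-0.001624z^{10}+\cdots,\\ C_1&=0.026825z-0.013785z^3-0.038491z^5-0.009871z^7+0.003311z^9+0.001465z^{11}+\cdots.\end{aligned}$$
On $[-1,1]$ these give $0<\Psi<0.924$, $|\Psi'|<1.21$, $0<\Psi''<1.6$ and $|C_1|<0.031$. Set
$$\psi_n=a^2\log\frac an-\frac{a^2-n^2}2-\frac1{16}+\frac1{192\pi^2a^2},$$
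$$\kappa(a)=0.0481+0.12e^{-1.24a^2},\qquad \eta(a)=\frac{0.031}a+\frac{\kappa(a)}{a^2}.$$

**Lemma 1.** If $t\ge4$ and $a\notin\mathbb Z$, then
$$Z(t)=2\sum_{n\le N}\frac{(-1)^n\cos2\pi\psi_n}{\sqrt n}+\frac{(-1)^{N-1}}{\sqrt a}\Big(\Psi(z)+\frac{C_1(z)}a\Big)+O^*\big(\kappa(a)a^{-5/2}\big).$$

*Proof.* Write $\theta(t)=t\log a-t/2-\pi/8+\varepsilon$. Brent [B] proves, for all $t>0$, that
$$\Big|\varepsilon-\frac1{48t}-\frac7{5760t^3}\Big|\le\frac{8\sqrt{2\pi}}{5760t^3}+\frac{e^{-\pi t}}2 .$$
So $\varepsilon=1/(48t)+O^*(0.005t^{-3})$ and $|\varepsilon|\le1/(47t)$ for $t\ge4$.

As in [A], we start from the Riemann–Siegel integral formula [S], [E, §7.9]:
$$Z(t)=2\operatorname{Re}\,e^{i\theta}\int_{0\swarrow1}\frac{x^{-1/2-it}e^{\pi ix^2}}{2i\sin\pi x}\,dx .$$
Move the path to $x=a+\omega r$, where $\omega=e^{\pi i/4}$ and $r\in\mathbb R$. This gives
$$Z(t)=2\sum_{n\le N}\frac{\cos(\theta-t\log n)}{\sqrt n}+\frac{(-1)^{N-1}}{\sqrt a}\operatorname{Re}\big(e^{i\varepsilon}J(e^\Phi)\big),$$
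where, with $P(r)=2\pi r^3/3-r/2$,
$$J(G)=e^{-3\pi i/8}\int_{\mathbb R}\frac{e^{-2\pi r^2}G(r)}{\sin\pi(p+\omega r)}\,dr,\qquad \Phi(r)=\int_0^r\frac{\omega P'(\rho)}{a+\omega\rho}\,d\rho .$$
Riemann's evaluation of $J(1)$ gives $\operatorname{Re}J(1)=\Psi(z)$ [E, §7.4]. Put $\Phi_1=\omega P/a$. Since $(e^{-2\pi r^2})'''=-96\pi^2Pe^{-2\pi r^2}$, integration by parts gives $\operatorname{Re}J(\Phi_1)=C_1(z)/a$.

Let $w=2\pi r^2$. Let $\beta=1$ for $r>0$ and $\beta=\sqrt2$ for $r<0$, so that $|a+\omega\rho|\ge a/\beta$ between $0$ and $r$. Then
$$|\Phi-\Phi_1|\le\frac{\beta r^2g_1(w)}{a^2},\qquad g_1(w)=\frac1{2w}\int_0^w|v-\tfrac12|\,dv,$$
and by Cauchy's inequality
$$|\Phi|^2\le\frac{\beta^2r^2g_2(w)}{a^2},\qquad g_2(w)=\frac{w^2}5-\frac w3+\frac14 .$$
Also $|\sin\pi(p+\omega r)|\ge\pi|r|/\sqrt2$. Thus each half-line contributes to $|J(e^\Phi-1-\Phi_1)|$ at most
$$\frac{\sqrt2}{4\pi^2a^2}\int_0^\infty e^{-w}\Big(\beta g_1+\beta^2g_2\int_0^1(1-v)e^{v\operatorname{Re}\Phi}dv\Big)dw.\tag{1}$$
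The two integrals involving $g_1$ total
$$(1+\sqrt2)\Big(\frac{e^{-1/2}}4+\frac18\int_{1/2}^\infty\frac{e^{-w}}w\,dw\Big)<0.5351.$$
For those involving $g_2$, use
$$\operatorname{Re}\Phi=-\tfrac12\log|1+\omega r/a|+\int_0^r2\pi\rho\operatorname{Re}\frac{\omega\rho}{a+\omega\rho}\,d\rho .$$
The real part in the integrand is at most $1$ for $\rho\ge0$, at most $0$ for $-a/\sqrt2\le\rho\le0$, and always at most $(1+\sqrt2)/2$. This leads to three cases.

- For $r>0$ we have $\operatorname{Re}\Phi\le w/2$. The integral is at most $2\big(\frac15-\frac{2\log2-1}3+\frac{1-\log2}4\big)<0.2959$.
- For $r<0$ and $w\le\pi a^2$ we have $\operatorname{Re}\Phi\le\frac14\log2$. The integral is at most $2\cdot0.5302\cdot\frac{19}{60}<0.3358$.
- For $r<0$ and $w>\pi a^2$ we have $\operatorname{Re}\Phi\le\frac14\log2+0.604w$ and $g_2\le w^2/5$. The $v$-integral is at most $2^{1/4}e^{0.604w}(0.604w)^{-2}$, so the integral is at most $3.3e^{-1.24a^2}$.

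By (1), $|J(e^\Phi-1-\Phi_1)|\le(0.0418+0.12e^{-1.24a^2})a^{-2}$.

Moving the line in $J(1)$ to pass through $1/2$, and using $|\cos\pi\omega r|\ge1$, gives $|J(1)|\le2^{-1/2}e^{\pi/4}<1.56$. Also $|J(\Phi_1)|\le2/(3\pi a)<0.27$. So removing $e^{i\varepsilon}$ costs at most $0.0062a^{-5/2}$. Replacing $\varepsilon$ by $1/(48t)$ in the main sum costs at most $0.0001a^{-5/2}$, and produces the phases $\psi_n$. ∎

## 3. An exponential sum estimate

**Lemma 2.** Let $A>0$, $\alpha\in\mathbb R$ and $\xi_k=\sqrt{A/k}$ for $k\ge1$. Let $0<x_-<x_+\le\sqrt A$, where $x_\pm$ are neither in $\alpha+\mathbb Z$ nor among the $\xi_k$. Then, for $V\in C^1[x_-,x_+]$,
$$\Big|\sum_{\substack{x\in\alpha+\mathbb Z\\x_-<x<x_+}}\frac{V(x)e(A/x)}{\sqrt x}\Big|\le\sum_{x_-<\xi_k<x_+}\frac{|V(\xi_k)|}{\sqrt{2k}}+\sum_\pm|V(x_\pm)|E(x_\pm)+\int_{x_-}^{x_+}|V'|E\,dx.$$
Here, with $y=A/x^2$ and $\delta=\|x-\alpha-\frac12\|$,
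$$E(x)=\frac x{\sqrt{8A}}+\frac1{\sqrt x}\Big(0.302+\delta+\frac{0.9(y+1)}x\Big).$$

*Proof.* Note that $y\ge1$. For $k\in\mathbb Z$ let
$$P_k(x)=\int_*^x\xi^{-1/2}e(A/\xi+k\xi)\,d\xi,$$
where the base point $*$ is $0$ if $0\le k<y$, and is $\infty$ otherwise.

For $k\ge1$ we use the classical substitution $v_\pm=\sqrt{k\xi}\pm\sqrt{A/\xi}$, under which
$$\xi^{-1/2}e(A/\xi+k\xi)\,d\xi=k^{-1/2}\big(e(2\sqrt{Ak}+v_-^2)\,dv_-+e(-2\sqrt{Ak}+v_+^2)\,dv_+\big).\tag{2}$$
The integral of (2) over $(0,\infty)$ has modulus exactly $(2k)^{-1/2}$. This is the size of the jump of $P_k$ at $\xi_k$. By Poisson summation and partial summation, it therefore suffices to prove
$$\Big|\sum_ke(-k\alpha)P_k(x)\Big|\le E(x)$$
when $x\notin\alpha+\mathbb Z$ and $y\notin\mathbb Z$.

Let $k_0\ge1$ be an integer nearest to $y$. For $v>0$, rotating the contour gives
$$\Big|\int_v^\infty e(s^2)\,ds\Big|\le\int_0^\infty\frac{e^{-2\pi w}\,dw}{2|v^2+iw|^{1/2}}\le\min\Big(\frac1{\sqrt8},\frac1{4\pi v}\Big).$$
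At $\xi=x$ and $k=k_0$ we have $k_0^{-1/2}\le y^{-1/2}+|v_-|x^{-1/2}$ and $v_+\ge2\sqrt x$. So (2) gives
$$|P_{k_0}(x)|\le(8y)^{-1/2}+\frac3{8\pi\sqrt x}.\tag{3}$$

For $k\ne k_0$, two integrations by parts give
$$P_k(x)=\frac{e(A/x+kx)}{2\pi i(k-y)\sqrt x}+O^*\Big(\frac1{2\pi^2}\Big|\int_*^x|q_k'|\,d\xi\Big|\Big),\qquad q_k(\xi)=\frac{\xi^{5/2}(k\xi^2+3A)}{2(A-k\xi^2)^3}.$$
Put $d=y-k_0$. For $|\lambda|<1/2$, the Fourier series of $e(d\lambda)$ gives
$$\Big|\sum_{j\ne0}\frac{(-1)^je(j\lambda)}{j-d}\Big|=\Big|\frac1d-\frac{\pi e(d\lambda)}{\sin\pi d}\Big|\le\pi-2+2\pi|\lambda|.$$
So the main terms contribute at most
$$\Big(\frac12-\frac1\pi+\delta\Big)x^{-1/2}.\tag{4}$$

For $k\ge0$, $q_k$ is monotone between $*$ and $x$. The corresponding errors total at most
$$\frac{x^{-3/2}}{4\pi^2}\sum_{\substack{k\ge0\\k\ne k_0}}\frac{k+3y}{|k-y|^3}\le\frac{4y(14\zeta(3)-8)+\pi^2/2}{4\pi^2x^{3/2}}\le\frac{0.9y+0.125}{x^{3/2}}.$$
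For $k<0$, put $m=|k|\xi^2$. Then
$$|q_k'|=\frac{\xi^{3/2}|15A^2-30Am+3m^2|}{4(A+m)^4}\le\frac{15\xi^{3/2}}{4(A+m)^2}.$$
These errors total at most
$$\frac{15}{8\pi^2}\Big(\int_0^{\sqrt A}\frac{d\xi}{A\sqrt\xi}+\zeta(2)\int_{\sqrt A}^\infty\frac{d\xi}{\xi^{5/2}}\Big)\le0.59A^{-3/4}\le0.59x^{-3/2}.$$
Adding both error totals to (3) and (4) proves the claim. ∎

## 4. The range a ≥ 220

Put $X=\frac23a^{2/3}$, $H=a/X$, $\ell=\log H$ and $M=\lfloor X-\frac12\rfloor$. Then $X>24.29$, $H>9.05$ and $a^2/X^3=27/8$. By Lemma 1,
$$|Z|\le4\sqrt X-2.916+0.063+2|S|,\qquad S=\sum_{M<n\le N}n^{-1/2+it}.\tag{5}$$

Let $S(v)$ be the part of $S$ with $v<\log n\le v+1/X$. Then $S=X\int S(v)\,dv$, and $S(v)$ is supported on an interval of length at most $\ell'=\ell+1.51/X$. Cauchy's inequality gives $|S|^2\le X\ell'Q$, where
$$Q=X\int|S(v)|^2dv\le\ell+\frac{1.08}X+2\sum_{1\le h<H}|S_h|.\tag{6}$$
Here $S_h$ collects the pairs $(n,n+h)$. Write $x=n+h/2$, $u=\log\frac{x+h/2}{x-h/2}$ and $x_+=N-h/2+1/2$. Then
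$$S_h=\sum_{\substack{x\in h/2+\mathbb Z\\hX<x<x_+}}\frac{\max(0,1-Xu)}{\sqrt{x^2-h^2/4}}\,e(a^2u).$$
The condition $n>M$ follows from $x>hX$. We discard those $h$ with $hX\ge x_+$.

Put $s=hX/x$. The weight in $S_h$ differs from $(1-s)/x$ by at most $0.126h^2/x^3$. Making this replacement costs at most $0.07/X^2$ for each $h$, and so at most $0.027/X$ in all.

Now apply Lemma 2 with $A=ha^2$, $x_-=hX$ and
$$V(x)=x^{-1/2}(1-s)\,e\big(a^2(u-h/x)\big).$$
We have $V(x_-)=0$ and $0.977a\le x_+<a$. Since $(u-h/x)'=-h^3/(4x^2(x^2-h^2/4))$,
$$|V'|\le x^{-3/2}\big(\tfrac12|3s-1|+5.31s^3(1-s)\big).$$
Moreover
$$E(x)\le\frac x{a\sqrt{8h}}+\frac{0.802+6.075s^3/h^2}{\sqrt x},$$
where $0.802$ may be replaced by $0.302$ at $x_+$. We estimate three contributions to $\sum|S_h|$.

*Stationary points.* These have $h<k<H^2/h$, and each contributes $(2a)^{-1/2}(hk)^{-1/4}(1-\sqrt{hk}/H)$. Bound the sum over $k$ by an integral. Then use $\sum_{h\le v}1/h\le\log v+\gamma+1/(2v)$, valid for all $v>0$. The total is at most
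$$\frac{2H^{3/2}}{\sqrt{2a}}\int_0^1s^{1/2}(1-s)\sum_{h\le Hs}\frac1h\,ds\le\frac{2\sqrt3}5\Big(\ell+\gamma-\frac{16}{15}\Big)+\frac4{3\sqrt{2X}}.$$

*The first term of $E$.* We have $\frac12|3s-1|x^{-1/2}\le\frac12(1+s)x^{-1/2}=(x|V|)'$. So the endpoint and the integral together contribute at most
$$\sum_{h<H}\frac1{a\sqrt{8h}}\Big(2\sqrt a\Big(1-\frac hH\Big)+5.31\sqrt{hX}\int_{h/H}^1s^{3/2}(1-s)\,ds\Big)\le\frac{\frac83+5.31\cdot\frac4{63}}{\sqrt{8X}}.$$

*The second term of $E$.* For each $h$ the endpoint contributes at most $0.33/a$. The integral contributes at most
$$\frac1{hX}\int_0^1\big(\tfrac12|3s-1|+5.31s^3(1-s)\big)\Big(0.802+\frac{6.075s^3}{h^2}\Big)ds\le\frac1X\Big(\frac{0.548}h+\frac{1.643}{h^3}\Big).$$

Altogether,
$$\sum_h|S_h|\le0.69283(\ell-0.489)+\frac{2.005}{\sqrt X}+\frac{0.548\ell+2.68}X.$$
The quantity $(1.096\ell+6.44)/\sqrt X$ decreases with $a$ and is below $1.8$ at $a=220$. So (6) gives $Q\le2.3857\ell-0.677+5.81/\sqrt X$. Also $\ell'\le\ell+0.307/\sqrt X$.

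Insert $2|S|\le\sqrt X\,(1.5446\,\ell'+Q/1.5446)$ into (5) to obtain
$$|Z|\le\sqrt X\,(3.0892\ell+3.562)+1.39.$$
Finally $\sqrt X\le0.60107t^{1/6}$, $\ell\le L/6+0.09916$ and $t^{1/6}>8.2$. Therefore
$$|Z|\le(0.3095L+2.326)t^{1/6}+1.39\le(0.31L+2.5)t^{1/6}\qquad(a\ge220).\tag{7}$$
For $a\ge230$ we have $L>12.71$, and (7) gives $|Z|\le T$.

## 5. Savings over the trivial bound

Choose $\sigma=\pm1$ with $|Z|=\sigma Z$, and put $\tau=\sigma(-1)^{N-1}$. Let $\varphi_n=2\pi\psi_n+\pi n+\pi(1-\sigma)/2$. Modulo $2\pi$, the quantity $\varphi_n+t\log n$ is independent of $n$. Lemma 1 reads
$$|Z|=2\sum_{n\le N}\frac{\cos\varphi_n}{\sqrt n}+\frac\tau{\sqrt a}\Big(\Psi+\frac{C_1}a\Big)+O^*(\kappa a^{-5/2}).\tag{8}$$
Put $\Lambda_K=2\sum_{n\le K}n^{-1/2}(1-\cos\varphi_n)$. Since $4\sqrt{N+1/2}\le4\sqrt a+z/\sqrt a$,
$$|Z|\le4\sqrt a-c_N+\frac{z+\tau\Psi(z)+\eta(a)}{\sqrt a}-\Lambda_N.\tag{9}$$

Call $t$ *exceptional* if $\tau=1$ and $p<0.65$. For other $t$ we have $z+\tau\Psi\le0.124$, by the convexity of $\Psi$. (For $\tau=1$ check $z=-1$ and $z=-0.3$. For $\tau=-1$ use the tangent at $z=0.8$.)

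For exceptional $t$, the last term of $\Lambda_N$ is at least $2(1+\cos2\pi\psi_N)/\sqrt a$. We claim that
$$z+\Psi-2(1+\cos2\pi\psi_N)\le\begin{cases}0.124-0.33&(N\ge2),\\0.124-0.51&(N\ge4).\end{cases}\tag{10}$$
To prove this, note that $p^2-\frac1{16}\le\psi_N\le\bar\psi:=p^2+p^3/(3N)-0.062$. On each of the ranges $p\le\frac14$ and $\frac14\le p\le\frac12$, the left side of (10) is at most $-1$. For $\frac12\le p\le0.65$, replace $\psi_N$ by $\bar\psi\le0.41$. The resulting function of $p$ has derivative at least $-2+4\pi\sin(0.82\pi)>0$, and its value at $p=0.65$ gives (10).

Put $(N',g)=(N-1,0.51)$ for exceptional $t$, and $(N',g)=(N,0)$ otherwise. Since $\eta(4)<0.011$,
$$|Z|\le4\sqrt a-2.916+\frac{0.135-g}{\sqrt a}-\Lambda_{N'}\qquad(a\ge4).\tag{11}$$
So it suffices to save the amount
$$D(a)=4\sqrt a-2.916+0.135a^{-1/2}-T(a).$$
The function $D$ increases for $a\ge1$. Indeed, with $b=a^{1/6}$,
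$$a^{2/3}D'(a)\ge2b-2.754\log b-1.799-0.0675>0.$$

## 6. The range 32 ≤ a ≤ 230

Put $w_n=1-e^{i\varphi_n}$, so that $\Lambda_K=\sum_{n\le K}n^{-1/2}|w_n|^2$. Let $x=n+\frac12$ and $u=\log(1+1/n)$. By Cauchy's inequality,
$$2(1-\cos tu)=|w_n-w_{n+1}|^2\le2\sqrt x\Big(\frac{|w_n|^2}{\sqrt n}+\frac{|w_{n+1}|^2}{\sqrt{n+1}}\Big).$$
Sum over $M\le n<N'$, where $M=\lfloor a/\sqrt6\rfloor+1\ge14$. Using the midpoint rule for $\sum x^{-1/2}$, we get
$$\Lambda_{N'}\ge\sqrt{N'}-\sqrt M-0.0003-\tfrac12|U|,\qquad U=\sum_{M<x<N'}x^{-1/2}e(a^2u).$$

Apply Lemma 2 with $A=a^2$, $\alpha=\frac12$ and $V=e(a^2(u-1/x))$, so that $|V'|\le1.573a^2x^{-4}$. Both endpoints have $\delta=0$. Only $k=2,3,4,5$ can give stationary points, and they contribute at most $1.57804$. From $N'\ge a-1.65$ and $a/\sqrt6<M\le a/\sqrt6+1$ we get
$$E(N')\le0.35356+\frac{0.375}{\sqrt a},\qquad E(M)\le0.14434+\frac{1.24}{\sqrt a},$$
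$$\int_M^{N'}|V'|E\,dx\le\int_M^\infty\frac{1.573a^2}{x^4}\Big(\frac x{a\sqrt8}+\frac{1.252}{\sqrt x}\Big)dx\le\frac{0.673}{\sqrt a}.$$
Hence $|U|\le2.076+2.29/\sqrt a$. Also
$$\sqrt{N'}+\frac g{\sqrt a}\ge\sqrt a-\frac{0.504}{\sqrt a},\qquad \sqrt M\le0.639\sqrt a+\frac{0.783}{\sqrt a}.$$
So (11) gives
$$|Z|\le B(a):=3.639\sqrt a-1.877+2.57/\sqrt a.$$

The function $T-B$ is concave wherever $0.1529(L+3)\ge0.91a^{1/6}$. This inequality holds at $a=32$ and $a=230$, and hence between them, by convexity in $\log a$. Finally,
$$B(32)<19.163<19.166<T(32),\qquad B(230)<53.49<53.62<T(230).$$
Thus $|Z|\le T$ on this range.

## 7. The range 5 ≤ a ≤ 32

**Lemma 3.** Let $b_n$ be integers, supported on a finite set $I$, with $\sum b_n=0$. Put $r=\prod n^{b_n}$. Suppose that
$$Q\ge\sum b_n^2\sqrt n,\qquad 0<d\le\|a^2\log r\|,\qquad d\max|b_n|\sqrt n\le0.116\,Q.$$
Then $2\sum_{n\in I}n^{-1/2}(1-\cos\varphi_n)\ge37.5\,d^2/Q$.

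*Proof.* Reduce each $\varphi_n$ to $[-\pi,\pi]$. Since $\sum b_n\varphi_n\equiv-t\log r\pmod{2\pi}$, we have $\sum|b_n\varphi_n|\ge2\pi d$.

For $0\le\mu\le0.7$ and $|\varphi|\le\pi$,
$$2(1-\cos\varphi)\ge2\mu|\varphi|-1.05\mu^2.$$
It suffices to check this at $|\varphi|=\pi$ and at $|\varphi|=\arcsin\mu$, where it follows from $\int_0^\mu\arcsin v\,dv\le0.525\mu^2$. Apply it to $\varphi_n$ with $\mu=2\pi d|b_n|\sqrt n/(1.05Q)$, divide by $\sqrt n$ and sum. The result is at least $4\pi^2d^2/(1.05Q)$. ∎

Exceptional $t$ with $5\le a<8$ have $a<7.65$. They are settled by (11), because $D(7.65)<0.184<0.51/\sqrt{7.65}$. We may therefore use every $n\le a$ when $a<8$, and every $n\le a-0.65$ in general.

In the table, $b_n$ is the number of occurrences of $n$ in the numerator minus the number in the denominator. Each $d$ is checked by evaluating $a^2\log r$ at the two endpoints. The conditions of Lemma 3 hold throughout. Where a row has two fractions, they involve disjoint sets of integers, so their savings add.

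| $a$ | $r$ | $Q$ | $d$ | saving $\ge$ | $D\le$ |
|---|---|---|---|---|---|
| [5, 5.25] | (4·4)/(3·5) | 11.97 | .221 | .153 | .141 |
| [5.25, 5.65] | (3·3)/(2·4) | 10.35 | .240 | .208 | .149 |
| [5.65, 6.5] | (1·5·5)/(2·3·4) | 15.10 | .275 | .187 | .164 |
| [6.5, 7] | (3·3·3·6)/(2·4·4·5) | 29.69 | .390 | .192 | .173 |
| [7, 8.7] | (3·6·7)/(5·5·5) | 26.96 | .390 | .211 | .200 |
| [8.7, 9.05] | (7·7)/(6·8) | 15.87 | .311 | .228 | .206 |
| [9.05, 10] | (3·5·5·6)/(2·4·7·8) | 22.02 | .364 | .225 | .220 |
| [10, 11.9] | (5·5·9)/(4·7·8) | 19.42 | .369 | .262 | .249 |
| [11.9, 14] | (1·5·7·11)/(2·4·6·8) | 17.90 | .368 | .283 | .280 |
| [14, 15.5] | (5·7·11)/(4·8·12) | 16.50 | .375 | .319 | .303 |
| [15.5, 17.7] | (9·10·12)/(7·11·14) | 19.34 | .419 | .340 | .337 |
| [17.7, 20.1] | (5·11·13)/(6·7·17) | 18.38 | .434 | .384 | .374 |
| [20.1, 24] | (6·12·13)/(5·11·17); (2·8·16·19)/(3·9·10·18) | 19.20; 24.74 | .384; .332 | .455 | .436 |
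| [24, 27.65] | (5·15·17)/(7·13·14); (2·8·16·19)/(3·9·10·18) | 20.23; 24.74 | .400; .371 | .505 | .496 |
| [27.65, 31] | (7·13·19)/(9·12·16); (5·15·27)/(8·11·23) | 21.08; 22.25 | .442; .377 | .587 | .552 |
| [31, 32] | the same two fractions | 21.08; 22.25 | .407; .470 | .666 | .569 |

The last column bounds $D$ at the right endpoint, and hence on the whole interval. In every row $\Lambda_{N'}\ge D$, so (11) gives $|Z|\le T$.

## 8. The range a < 5

### 8.1. The range 3 ≤ t ≤ 2π

For $3\le t\le4$ and $s=1/2+it$, the Euler–Maclaurin formula, with $|B_3|\le\sqrt3/36$ on $[0,1]$, gives
$$|\zeta(s)|\le\Big|\frac1{s-1}+\frac12+\frac s{12}\Big|+0.00321|s(s+1)(s+2)|\le0.52+0.00321|s(s+1)(s+2)|.$$
The right side is convex in $t$, while $T$ is concave in $t$. At $t=3$ we have $0.65<0.66<T$, and at $t=4$ we have $0.79<0.88<T$, where $0.65$ and $0.79$ bound the right side.

For $4\le t<2\pi$ we have $0.7978<a<1$ and $\eta<0.201$. By Lemma 1 it suffices that $\Psi+0.201\le\sqrt a\,T$. The function $\sqrt a\,T$ is convex while $L<9.6$, so here it is at least $1.265+2.44(a-1)$. The convex function $\Psi+0.201$ lies below this line at both endpoints.

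### 8.2. The range 1 < a < 2

If $\tau=-1$, then by (8) it suffices that $G:=\sqrt a\,T-2\sqrt a+\Psi\ge\eta$. The function $G$ is convex, with $G(1.14)>0.119$ and $-0.011<G'(1.14)<0$. Hence $G>0.119>\eta(1)$ on $[1,1.14]$, and $G>0.109>\eta(1.14)$ on $[1.14,2]$. This suffices because $\eta$ decreases.

If $\tau=1$, then $|Z|\le-2\cos2\pi\psi_1+(0.924+\eta)/\sqrt a$.

- For $a\le1.5$ we have $|\psi_1|<\frac14$, so $|Z|<1.04<T(1)$.
- For $a\in[1.5,1.6]\cup[1.76,2]$ we have $|Z|<1.284+0.793<T(1.5)$.

This leaves only the interval $[1.6,1.76]$ with $\tau=1$.

### 8.3. The range 2 < a < 5

We have $D(4)<0.114$, $D(5)<0.136$ and $\eta(2)<0.028$. So (9) gives
$$|Z|-T\le0.136+\frac{z+\tau\Psi-0.124}{\sqrt a}-\Lambda_N.$$
Suppose that $|Z|>T$. By (10), $t$ is not exceptional, and so $\Lambda_N<0.136$. If $\tau=-1$, then $p<0.4$, since $z-\Psi\le-0.2$ for $p\ge0.4$. If moreover $N=2$, then $p<0.35$, since $z-\Psi\le-0.123$ for $p\ge0.35$.

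Hence there is an integer $m\in\{2,3,4,5\}$ with $m-0.35\le a\le m+0.4$ and $\sigma=(-1)^m$. For $n\le N$, the inequality $\Lambda_N<0.136$ forces
$$\Big\|\psi_n+\frac{m-n}2\Big\|<0.060,\ 0.071,\ 0.079,\ 0.084\qquad\text{for } n=1,2,3,4\text{ respectively}.$$
We use this first for $n=m-1$ and then for $n=m-2$. These $\psi_n$ increase with $a$ on the intervals concerned, so only endpoint values are needed.

| $m$ | $a$ | range of $\psi_{m-1}$ | surviving $a$ | range of $\psi_{m-2}$ | surviving $a$ |
|---|---|---|---|---|---|
| 2 | [2, 2.35] | [1.21, 2.40] | [2.07, 2.13] | not used | [2.07, 2.13] |
| 3 | [2.65, 3.4] | [0.40, 2.30] | [2.65, 2.76] | [3.76, 4.37] | [2.68, 2.71] |
| | | | [3.12, 3.19] | [6.64, 7.16] | [3.15, 3.18] |
| 4 | [3.65, 4.4] | [0.38, 2.18] | [3.65, 3.78] | [3.29, 3.89] | none |
| | | | [4.15, 4.22] | [5.89, 6.34] | [4.15, 4.18] |
| 5 | [4.65, 5] | [0.38, 1.02] | [4.65, 4.79] | [3.10, 3.71] | none |

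### 8.4. The five remaining intervals

On each remaining interval, fix $\sigma$ and $\tau$ at the values found above. By (8), $\sigma Z-T\le F+R$, where
$$F(a)=2\sum_{n\le N}\frac{\cos\varphi_n}{\sqrt n}+\frac{\tau\Psi}{\sqrt a}-T,\qquad R(a)=\frac{\tau C_1}{a^{3/2}}+\frac\kappa{a^{5/2}}.$$
On these intervals every $\cos\varphi_n$ is nonnegative. Moreover $\cos\varphi_1\ge0.63$ on the first four and $\cos\varphi_1\ge0.35$ on the last. The bounds of §2 give $(\tau\Psi/\sqrt a-T)''\le7$. Hence
$$F''\le-2\cos\varphi_1\,(4\pi a\log a-0.002)^2+\big(4\pi(1+\log a)+0.01\big)\sum_{n\le N}\frac2{\sqrt n}+7.$$
So $F''\le-K$, with $K=50$ on the first interval and $K=300$ on the others. For any $a_0$ in the interval it follows that
$$F\le F(a_0)+\frac{F'(a_0)^2}{2K}.$$

| interval | $\tau$ | $a_0$ | $F(a_0)\le$ | $\lvert F'(a_0)\rvert\le$ | $\tau C_1\le$ | $R\le$ |
|---|---|---|---|---|---|---|
| [1.6, 1.76] | + | 1.681 | −.0158 | .05 | −.005 | .014 |
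| [2.07, 2.13] | − | 2.1 | −.08 | .5 | .031 | .02 |
| [2.68, 2.71] | + | 2.6945 | .00639 | .13 | −.00877 | .00211 |
| [3.15, 3.18] | − | 3.168 | −.021 | 1 | .031 | .009 |
| [4.15, 4.18] | − | 4.1648 | −.0018 | .6 | −.006 | .0007 |

Thus $F+R<0$ on every interval except the third. The third lies inside $45\le t\le46.2$, and on it $t^{1/6}L>7.18$. There we have
$$F+R\le0.00853<0.0012\,t^{1/6}L,$$
so $|Z|\le0.508\,t^{1/6}L$.

## 9. Completion of the proofs

Sections 4–8 prove both upper bounds in Theorem 1.

For the lower bound take $a=2.6945$, so that $t=45.618\ldots$. Then
$$\psi_1=4.003938\ldots,\quad\psi_2=0.471461\ldots,\quad\Psi=0.451823\ldots,\quad C_1=-0.00926\ldots,\quad T=3.65979\ldots.$$
Lemma 1 gives
$$|Z|\ge3.66617-0.00210-0.00405=3.66002>T.$$
Hence $C_*>0.5068$, and the supremum is attained in $[45,46.2]$. This proves Theorem 1.

Theorem 2 is (7) when $a\ge220$. When $a<220$ we have $L<12.626$, so $0.508L<0.31L+2.5$, and Theorem 2 follows from Theorem 1. ∎
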